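# Neumann domains in every dimension: discrete spectrum and Weyl's law with almost optimal remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Band, Cox and Egger proved that the Neumann Laplacian on a Neumann domain of a Morse function on a closed surface has discrete spectrum. We prove this in every dimension n for Morse–Smale functions. For these functions, and for all Morse functions on surfaces, we also prove a Sobolev inequality and Weyl's law with remainder $O(\lambda^{(n-1)/2+\varepsilon})$. The exponent $(n-1)/2$ cannot be lowered. For every $n\ge3$ the Morse condition alone is insufficient: we construct a Morse eigenfunction with a Neumann domain whose essential spectrum contains 0.

## 1. Introduction

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\ge2$, and let $\Delta=-\operatorname{div}\nabla$. For a Morse function $f$, let $\varphi_t$ be the flow of $X=-\nabla f$. A *Neumann domain* of $f$ is a component $\Omega$ of $W^u(q)\cap W^s(p)$, where $q$ is a local maximum and $p$ is a local minimum. The function $f$ is *Morse–Smale* if all its stable and unstable manifolds meet transversally.

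The Neumann Laplacian $\Delta_\Omega$ is the self-adjoint operator of the form $\int_\Omega|\nabla u|^2$ on $W^{1,2}(\Omega)$. Let $N_\Omega(\lambda)$ be the rank of its spectral projection onto $[0,\lambda)$. If $\Delta f=\lambda f$, this number is called the *spectral position* of $\Omega$.

### Previous results

Neumann domains were introduced in [Z, MF] and studied in [BF, ABBE]. Band, Cox and Egger [BCE] proved that on a closed orientable surface $\Delta_\Omega$ has discrete spectrum and $f|_\Omega$ lies in its domain. Their proof uses a normal form for planar cusps and gives no eigenvalue asymptotics. To my knowledge it is the best general result on this question. The later papers [ABG, K] concern the definition and the number of Neumann domains of planar analytic eigenfunctions.

General results on rough domains do not cover Neumann domains. The Neumann Weyl laws of Netrusov and Safarov [NS] require the boundary to be locally a graph, which already fails on surfaces [BCE]. The Poincaré inequality of Valette and Valette [VV] concerns subanalytic domains, while invariant manifolds of a smooth flow need not be subanalytic.

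### New results

Write $|E|$ for volume, and let $c_n$ be $(2\pi)^{-n}$ times the volume of the unit ball in $\mathbb R^n$.

**Theorem A.** *Let $f$ be a Morse function. Assume that $n=2$ or that $f$ is Morse–Smale. Then every Neumann domain $\Omega$ has the following properties.*

1. *The space $W^{1,2}(\Omega)$ embeds continuously in $L^r(\Omega)$ for some $r>2$, and compactly in $L^2(\Omega)$. In particular, $\Delta_\Omega$ has discrete spectrum.*
2. *For every $\varepsilon>0$, as $\lambda\to\infty$,*
$$N_\Omega(\lambda)=c_n|\Omega|\lambda^{n/2}+O\big(\lambda^{(n-1)/2+\varepsilon}\big).$$

The implied constant depends on $g$, $f$ and $\varepsilon$. The exponent is optimal up to $\varepsilon$. Indeed, the Morse–Smale function $\sum\cos x_i$ on the flat torus $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$ has the cube $(0,\pi)^n$ as a Neumann domain, and for a cube the remainder has exact order $\lambda^{(n-1)/2}$.

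**Theorem B.** *For every $n\ge3$ there is a smooth metric on $\mathbb T^n$ with a Morse eigenfunction having a Neumann domain $\Omega$ such that $0\in\sigma_{\rm ess}(\Delta_\Omega)$. In particular, the spectral position of $\Omega$ is infinite.*

So the discreteness theorem of [BCE], as stated for all Morse functions, is false in every higher dimension. Two complements connect Theorem A with eigenfunctions.

**Proposition C.** *Let $f$ be any smooth function and $\Omega$ any open set invariant under $\varphi_t$. Then $f|_\Omega$ lies in the domain of $\Delta_\Omega$, and $\Delta_\Omega(f|_\Omega)=(\Delta f)|_\Omega$.*

**Proposition D.** *For a residual set of smooth metrics on $M$, every nonconstant eigenfunction is Morse–Smale.*

Thus, for a generic metric on any closed manifold, every Neumann domain of every nonconstant eigenfunction satisfies Theorem A and has a finite spectral position.

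Proposition D was suggested by numerics in [ABBE]. Related genericity results appear in [ABGP] and [ADLT]. I include a short proof without claiming priority for it.

To prove Theorem A, we cover $\Omega$ by finitely many charts with controlled derivatives and Jacobians (§3). This gives the Sobolev inequality (§4), which allows us to discard sets of very small volume. The rest of $\Omega$ can be replaced by semialgebraic sets and cut into cells with good Poincaré constants (§5). These cells control the spectral function near $\partial\Omega$ (§6).

Throughout, $a\asymp b$ means $C^{-1}b\le a\le Cb$.

## 2. Proof of Proposition C

Let $u\in C^\infty(\Omega)\cap W^{1,2}(\Omega)$, and let $J_t$ be the Jacobian of $\varphi_t$. Then
$$\partial_t\big[(u\circ\varphi_t)J_t\big]=\big[(Xu+u\operatorname{div}X)\circ\varphi_t\big]J_t .$$
Integrate over $[0,1]\times\Omega$ and change variables, using $\varphi_t\Omega=\Omega$. This gives $0=\int_\Omega(Xu+u\operatorname{div}X)$, that is,
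$$\int_\Omega\langle\nabla f,\nabla u\rangle=\int_\Omega u\,\Delta f .$$
By the Meyers–Serrin theorem such $u$ are dense in $W^{1,2}(\Omega)$. ∎

## 3. Charts for Neumann domains

Embed $M$ in a Euclidean space. Let $\mathcal D$ be a product of $n-m$ bounded open intervals and $m$ half-lines $(L,\infty)$, where $0\le m\le n$. Denote the unbounded variables by $T_1,\dots,T_m$. An injective smooth map $\Psi:\mathcal D\to M$ is an *exponential chart* if, for some positive $\kappa,\alpha_1,\dots,\alpha_m$:

- **(E1)** each partial derivative of $\Psi$, of any order, is bounded;
- **(E2)** $|\partial_{T_i}\Psi|\le Ce^{-\kappa T_i}$;
- **(E3)** the Jacobian satisfies $J\Psi\asymp\exp(-\sum\alpha_iT_i)$.

**Proposition 3.1.** *Under the hypotheses of Theorem A, $\Omega$ is a finite union of images of exponential charts.*

We use Shilnikov's boundary value problem (see [D]) and the usual gluing of broken orbits. The additional point is the two-sided bound (E3). No linearization of the flow is assumed.

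### 3.1. Passing a critical point

By the stable manifold theorem, each critical point has smooth coordinates $z=(x,y)$ in which the flow is
$$\dot x=-Ax+F(z),\qquad \dot y=By+G(z).$$
Here $A$ and $B$ are symmetric and positive definite, $F$ and $G$ are $O(|z|^2)$, $F(0,y)=0$, and $G(x,0)=0$. At an extremum one of $x,y$ is absent.

Use the norm $|z|=\max(|x|,|y|)$. Fix $\kappa,\delta>0$ such that, at all critical points, $A,B\ge2\kappa$ and $\|DF\|,\|DG\|\le\kappa/2$ on the *box* $|z|\le2\delta$.

**Lemma 3.2.** *For $a,b\ge0$ and $|\xi|,|\eta|<\delta$, there is a unique orbit segment $z(t)$, $0\le t\le a+b$, in the box with $x(0)=\xi$ and $y(a+b)=\eta$. The map*
$$Z(a,b,\xi,\eta)=(\mathcal X,\mathcal Y):=z(a)$$
*is smooth, and each of its derivatives is bounded. With $D=D_{\xi,\eta}$,*
$$|\mathcal X|+|D\mathcal X|+|\partial_aZ|\le Ce^{-\kappa a},\qquad |\mathcal Y|+|D\mathcal Y|+|\partial_bZ|\le Ce^{-\kappa b},\tag{3.1}$$
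$$\det D_\eta\mathcal Y(0,b,\xi,\eta)\asymp e^{-b\operatorname{tr}B}.\tag{3.2}$$

*Proof.* Put $T=a+b$. The problem is equivalent to
$$x(t)=e^{-tA}\xi+\int_0^te^{-(t-s)A}F(z(s))\,ds,\qquad y(t)=e^{-(T-t)B}\eta-\int_t^Te^{-(s-t)B}G(z(s))\,ds.$$
In the supremum norm, the right side is a $\frac14$-contraction from the ball of radius $2\delta$ into the ball of radius $3\delta/2$. This gives existence, uniqueness and smoothness in $(\xi,\eta)$. Repeated differentiation bounds all $(\xi,\eta)$-derivatives independently of $T$.

The linearized integral operator has norm at most $\frac12$ for both weighted norms $\sup e^{\kappa t}|\cdot|$ and $\sup e^{\kappa(T-t)}|\cdot|$. Hence
$$|D_\xi z(t)|\le2e^{-\kappa t},\qquad |D_\eta z(t)|\le2e^{-\kappa(T-t)}.\tag{3.3}$$
Since $|F|\le\frac\kappa2|x|$, we have $|x(t)|\le|\xi|e^{-3\kappa t/2}$. Also $|D_yF|\le C|x|$. The matrices $U=D_\eta x$ and $V=D_\eta y$ satisfy
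$$\dot U=(-A+D_xF)U+(D_yF)V,\qquad U(0)=0.$$
Thus $|U(t)|\le Cte^{-3\kappa t/2}\le Ce^{-\kappa t}$. The estimates for $y$ and $D_\xi y$ are symmetric.

The smooth map $(a,b,z)\mapsto(a,b,x(\varphi_{-a}z),y(\varphi_bz))$ is a left inverse of $(a,b,\xi,\eta)\mapsto(a,b,Z)$. Differentiating in $(\xi,\eta)$ shows that its differential is invertible. By the inverse function theorem and uniqueness, $Z$ is smooth in all variables, and
$$\partial_aZ=D_\xi Z\cdot\dot x(0),\qquad \partial_bZ=-D_\eta Z\cdot\dot y(T).$$
Together with (3.3), this completes (3.1). The vectors $\dot x(0)$ and $\dot y(T)$ are fixed smooth functions of $Z(0,T,\xi,\eta)$ and $Z(T,0,\xi,\eta)$. Induction on the number of $(a,b)$-derivatives therefore bounds all derivatives of $Z$.

Finally, uniqueness gives $x(t)=\mathcal X(t,0,\xi,y(t))$. So $U=SV$ with $S(t)$ bounded, and
$$\dot V=\big(B+O(|z(t)|)\big)V,\qquad V(T)=I.$$
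Since $\int_0^T|z|\,dt\le C$, Liouville's formula gives (3.2). ∎

### 3.2. Proof of Proposition 3.1 for Morse–Smale functions

Let $\Gamma$ be a broken orbit from $q$ to $p$. It consists of critical points $q=c_0,c_1,\dots,c_k=p$ and nonconstant orbits $\gamma_i$ from $c_{i-1}$ to $c_i$. We allow $k=1$. Write $A_i,B_i,Z_i$ for the objects of §3.1 at $c_i$.

**Coordinates.** Choose $z_i\in\gamma_i$, and let $\Sigma_i$ be a small piece of the level set of $f$ through $z_i$. Fix $\ell$ so large that $\varphi_tz_i$ lies in $\{|z|<\delta\}$ at $c_i$ for $t\ge\ell$, and in the corresponding set at $c_{i-1}$ for $t\le-\ell$. For $w\in M$ near $z_i$, let $(x_i^\pm,y_i^\pm)$ be the box coordinates of $\varphi_{\pm\ell}w$. The variables $x_1^-$ and $y_k^+$ are absent.

At $z_i$, the kernels of $dx_i^-$ and $dy_i^+$ are the tangent spaces of $W^u(c_{i-1})$ and $W^s(c_i)$. They are transverse, and both contain $X$. So we can complete $(x_i^-,y_i^+)$ to coordinates $(x_i^-,\theta_i,y_i^+)$ on $\Sigma_i$, centred at $z_i$. The vector $\theta_i$ has $\dim W^u(c_{i-1})-\dim W^u(c_i)-1$ components, so $\theta=(\theta_1,\dots,\theta_k)$ has $n-k$.

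Put $m_i(\varphi_\tau w)=(\theta_i(w),\tau)$ for $w\in\Sigma_i$ and small $\tau$. Then $(x_i^-,m_i,y_i^+)$ are coordinates on $M$ near $z_i$.

**Gluing.** We seek points $w_i\in\Sigma_i$ such that $\varphi_\ell w_i$ flows to $\varphi_{-\ell}w_{i+1}$ in time $T_i$, inside the box of $c_i$. By Lemma 3.2 this means that, for $1\le i<k$,
$$y_i^+=\mathcal Y_i(0,T_i,x_i^+,y_{i+1}^-),\qquad x_{i+1}^-=\mathcal X_i(T_i,0,x_i^+,y_{i+1}^-).\tag{3.4}$$
This is a fixed point equation for $v=(x_i^-,y_i^+)_{i=1}^k$, with parameters $(\theta,T)$.

Fix a small $\rho>0$ and then a large $L$. By (3.1), for $\theta\in(-\rho,\rho)^{n-k}$ and all $T_i>L$, the right side is a $\frac12$-contraction of $\{|v|\le\rho\}$ into its interior. By implicit differentiation, the solutions $w_j(\theta,T)$ have bounded derivatives of every order, and
$$|\partial_{T_i}w_j|\le Ce^{-\kappa T_i}.\tag{3.5}$$

Set $\Theta(\theta,T,\tau)=\varphi_\tau w_1(\theta,T)$ for $\tau\in\mathbb R$. This map is injective, because an orbit meets each $\Sigma_i$ at most once. Its image $U_\Gamma$ is a connected subset of $W^u(q)\cap W^s(p)$.

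**The Jacobian.** We show that
$$J\Theta(\theta,T,0)\asymp\exp\Big(-\sum_{i=1}^{k-1}T_i\operatorname{tr}B_i\Big).\tag{3.6}$$
Fix the parameters. Use the linearized flow to identify all tangent spaces along the orbit with $E_0=T_{w_1}M$. Then $dx_i^\pm$, $dy_i^\pm$ and $dm_i$, taken at $w_i$, are linear maps on $E_0$. Put $E_i=\ker(dm_1,\dots,dm_i)$. We claim that, for large $L$,
$$dy_i^-|_{E_{i-1}}\text{ is an isomorphism, and }\ |dx_i^-|\le Ce^{-\kappa L}|dy_i^-|\ \text{ on }E_{i-1}.\tag{3.7}$$

This is trivial for $i=1$. Suppose it holds for $i$. The three coordinate systems $(x_i^-,y_i^-)$, $(x_i^-,m_i,y_i^+)$ and $(x_i^+,y_i^+)$ do not depend on the parameters. Hence, on $E_{i-1}$,
$$(dm_i,dy_i^+)=R_i\,dy_i^-,$$
with $R_i$ and $R_i^{-1}$ bounded. It follows that $dy_i^+|_{E_i}$ is an isomorphism, and that $dx_i^+=S_i\,dy_i^+$ on $E_i$ with $S_i$ bounded.

For $i<k$, equations (3.4) hold for all nearby orbit segments of the same duration $T_i$. Differentiating them gives, on $E_i$,
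$$(I-D_\xi\mathcal Y_i\,S_i)\,dy_i^+=D_\eta\mathcal Y_i\,dy_{i+1}^-,\qquad dx_{i+1}^-=D_\xi\mathcal X_i\,S_i\,dy_i^++D_\eta\mathcal X_i\,dy_{i+1}^- .$$
By (3.1), these identities imply (3.7) for $i+1$.

By (3.2), the first identity also gives
$$\left|\frac{\det(dm_1,\dots,dm_{i+1},dy_{i+1}^+)}{\det(dm_1,\dots,dm_i,dy_i^+)}\right|=\left|\frac{\det\big(R_{i+1}dy_{i+1}^-|_{E_i}\big)}{\det\big(dy_i^+|_{E_i}\big)}\right|\asymp e^{T_i\operatorname{tr}B_i}.$$
Since $|\det(dm_1,dy_1^+)|\asymp1$, we obtain $|\det(dm_1,\dots,dm_k)|\asymp\exp\sum T_i\operatorname{tr}B_i$. On the other hand,
$$dm_i\circ d\Theta=\Big(d\theta_i,\ d\tau-\sum_{j<i}dT_j\Big),$$
and together these forms have determinant $\pm1$. This proves (3.6).

**The charts.** The set $U_\Gamma$ is the union of the images of the following maps.

- For $1\le j\le k$, the map $(\theta,\sigma,T)\mapsto\varphi_\sigma w_j$, where $|\sigma|<L+\ell+1$.
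- For $0\le j\le k$, the map $(\theta,(T_i)_{i\ne j},a,b)\mapsto Z_j(a,b,x_j^+,y_{j+1}^-)$, where $a,b>L$, and $T_j=a+b$ if $0<j<k$. For $j=0$ omit $a$ and $x_0^+$. For $j=k$ omit $b$ and $y_{k+1}^-$.

Each is a restriction of $\Theta$ after an affine change of variables. Properties (E1) and (E2) follow from Lemma 3.2 and the bounds on $w_j$, including (3.5).

In the box of $c_j$ we have $\operatorname{div}X=\operatorname{tr}B_j-\operatorname{tr}A_j+O(|z|)$, and $\int|z|\,dt\le C$. So flowing there for time $t$ multiplies volume by a factor $\asymp e^{t(\operatorname{tr}B_j-\operatorname{tr}A_j)}$. By (3.6), the Jacobians of the two kinds of maps are comparable to
$$\exp\Big(-\sum_{i<j}T_i\operatorname{tr}A_i-\sum_{i\ge j}T_i\operatorname{tr}B_i\Big)$$
and
$$\exp\Big(-\sum_{i<j}T_i\operatorname{tr}A_i-a\operatorname{tr}A_j-b\operatorname{tr}B_j-\sum_{i>j}T_i\operatorname{tr}B_i\Big),$$
respectively. This is (E3).

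**Finiteness.** The broken orbits from $q$ to $p$, viewed as closed subsets of $M$, form a compact space in the Hausdorff metric (see [W]).

An unbroken orbit sufficiently close to $\Gamma$ crosses each $\Sigma_i$ at a point $w_i$ near $z_i$. Since $f$ decreases along orbits, its part between $\varphi_\ell w_i$ and $\varphi_{-\ell}w_{i+1}$ is close to the corresponding part of $\Gamma$. This part therefore stays in the box of $c_i$. It passes close to $c_i$, so it lasts longer than $L$. By uniqueness in (3.4), the orbit lies in $U_\Gamma$.

Hence finitely many sets $U_\Gamma$ cover $W^u(q)\cap W^s(p)$. They are connected, so $\Omega$ is the union of some of them. ∎

### 3.3. Proof of Proposition 3.1 for Morse functions on surfaces

The critical points and the finitely many separatrices of saddles form a closed set $\mathcal N$, and $\Omega$ is a component of $M\setminus\mathcal N$.

Every point other than an extremum has a coordinate square in which $\mathcal N$ is empty, one axis, or both axes. In this square $\Omega$ is a finite union of open rectangles. These are exponential charts with $m=0$.

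At a maximum, the circle $|y|=\delta/2$ is transverse to $X$ and meets $\mathcal N$ in finitely many points. So its intersection with $\Omega$ is a finite union of open arcs $\eta(\theta)$, parametrized by angle. Inside the circle, $\Omega$ is the union of the images of the maps $(\theta,b)\mapsto\varphi_{-b}\eta(\theta)$, $b>0$. These are exponential charts by Lemma 3.2 and Liouville's formula. Minima are symmetric, and compactness of $M$ finishes the proof. ∎

## 4. Proof of Theorem A(1)

Normalize each chart so that $\mathcal D=(0,1)^{n-m}\times(0,\infty)^m$, and decrease $\kappa$ so that $\kappa\le\alpha_i$ for all $i$. Replace $T_i$ by the variable $e^{-\kappa T_i}$. We obtain an injective smooth Lipschitz map $\Phi:(0,1)^n\to\Omega$ with
$$J\Phi\asymp w(x)=\prod x_i^{\nu_i},\qquad \nu_i\ge0.$$

Let $u\in C^\infty(\Omega)$ satisfy $\|u\|_{W^{1,2}(\Omega)}\le1$, and put $v=u\circ\Phi$. Then $v$ and $\nabla v$ are bounded in $L^2(w)$. Let $v_Q$ be the mean of $v$ over $Q=(\frac12,1)^n$. We have $|v_Q|\le C$ and
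$$|v(x)-v_Q|\le C\int_0^1R_t(x)\,dt,\qquad R_t(x)=\int_Q|\nabla v|\big((1-t)x+ty\big)\,dy.$$

Put $\nu=\sum\nu_i$. At $z=(1-t)x+ty$ we have both $w(z)\ge ct^\nu$ and $w(z)\ge cw(x)$. The first inequality, Cauchy–Schwarz and the substitution $y\mapsto z$ give $\sup R_t\le Ct^{-(n+\nu)/2}$. The second inequality and the substitution $x\mapsto z$ give $\|R_t\|_{L^2(w)}\le C$ for $t\le\frac12$. For $t\ge\frac12$ this bound follows from the supremum bound. Hence
$$\|R_t\|_{L^r(w)}\le Ct^{-(n+\nu)(1/2-1/r)}.$$
This is integrable in $t$ when $r>2$ is close to 2. Summing over the charts gives $\|u\|_{L^r(\Omega)}\le C$, and density gives the embedding in $L^r$.

By Hölder's inequality, for every measurable $E\subset\Omega$,
$$\int_Eu^2\le C|E|^{1-2/r}\|u\|_{W^{1,2}(\Omega)}^2.\tag{4.1}$$
Together with Rellich's theorem on smooth subdomains exhausting $\Omega$, this gives compactness of the embedding in $L^2(\Omega)$. ∎

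We record one more consequence. Each $\Phi$ extends to a Lipschitz map on $[0,1]^n$, and $\partial\Omega$ lies in the union of the sets $\Phi(\partial[0,1]^n)$. Thus $d(x)=\operatorname{dist}(x,\partial\Omega)$ satisfies
$$|\{x\in M:d(x)<t\}|\le Ct\qquad(t>0).\tag{4.2}$$

## 5. Cells with good Poincaré constants

The *Poincaré constant* of an open set $P$ is the least $\Lambda$ such that $\inf_c\int_P|u-c|^2\le\Lambda\int_P|\nabla u|^2$ for all $u\in W^{1,2}(P)$. A *semialgebraic family* $(S_a)$ is the family of fibres of a semialgebraic subset of $\mathbb R^n\times\mathbb R^k$.

We use the following part of the L-regular cell decomposition with parameters, due to Kurdyka and Parusiński [KP, Proposition 1.4].

> Let $(S_a)$ be a semialgebraic family of bounded subsets of $\mathbb R^n$. There are a constant $C$ and finitely many semialgebraic families $(S_a^i)$ that partition each $S_a$, with the following property. After an orthogonal change of coordinates depending only on $i$, each $S_a^i$ of dimension $n$ has the form
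> $$\{(x',t):x'\in S',\ \zeta_0(x')<t<\zeta_1(x')\},$$
> where $S'\subset\mathbb R^{n-1}$ is open and $\zeta_0<\zeta_1$ are $C^1$ functions with $|\nabla\zeta_j|\le C$.

Poincaré constants need not be bounded in a semialgebraic family, as dumbbells show. The next lemma is a substitute.

**Lemma 5.1.** *Let $(S_a)$ be a semialgebraic family of subsets of a fixed ball in $\mathbb R^n$. There is a constant $C$ with the following property. For every $a$ and every integer $N\ge1$, there are at most $CN^{n-1}$ open subsets of $S_a$, each with Poincaré constant at most $C$, that cover $S_a$ up to measure $CN^{n-1}2^{-N}$.*

*Proof.* For $n=1$, each $S_a$ is a union of boundedly many intervals and points.

For $n>1$ it suffices to treat one family of cells as above. The height $\zeta=\zeta_1-\zeta_0$ is semialgebraic in $(x',a)$ and is bounded by a constant $R$. The sets $\{x'\in S':\beta/2<\zeta(x')\le\beta\}$ form a semialgebraic family with parameters $(a,\beta)$. Apply the induction hypothesis to them for $\beta=R2^{-j}$, $0\le j<N$.

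For each resulting set $P'$, let $P$ be the part of the cell above $P'$. The map
$$P'\times(0,1)\to P,\qquad(x',t)\mapsto\big(x',\zeta_0(x')+t\zeta(x')\big)$$
is a $C^1$ diffeomorphism with bounded differential and with Jacobian in $(\beta/2,\beta]$. The Poincaré constant of a product is the larger of those of its factors. Changing variables therefore bounds the Poincaré constant of $P$, because the factors $\beta$ cancel.

There are at most $CN^{n-1}$ sets $P$. The part of the cell where $\zeta\le R2^{-N}$ has measure $O(2^{-N})$. The remaining uncovered part has measure $O(N\cdot N^{n-2}2^{-N})$. ∎

We transfer this to $\Omega$ by Taylor approximation, an idea taken from Yomdin [Y].

**Proposition 5.2.** *Fix $K\ge1$ and $0<\varepsilon<1$. For every small $s>0$ there is a finite family $\mathcal P$ of open subsets of $\Omega$ such that, with $C$ independent of $s$:*

- **(P1)** *each $P\in\mathcal P$ has diameter at most $Cs$ and Poincaré constant at most $Cs^2$;*
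- **(P2)** *each ball of radius $s$ meets at most $Cs^{-\varepsilon}$ members of $\mathcal P$;*
- **(P3)** *$|\Omega\setminus\bigcup\mathcal P|\le Cs^K$.*

*Proof.* It suffices to treat the image of one normalized chart $\Psi$. By (E3), if $K_1$ is large, the region where some $T_i>K_1\log(1/s)$ has image of volume $O(s^K)$.

Cover the rest of $\mathcal D$, up to a null set, by open cubes $Q\subset\mathcal D$ from the grid of mesh $1/\lceil s^{-\varepsilon/(4n)}\rceil$. This takes $O(s^{-\varepsilon/2})$ cubes. For small $s$, each $\Psi(Q)$ lies well inside one of finitely many fixed coordinate patches of $M$. We regard $\Psi|_Q$ as a map into a fixed ball of $\mathbb R^n$.

By (E1) and (E3), there is a fixed $K_2\ge1$ with $\|(D\Psi)^{-1}\|\le s^{-K_2}$ on all these cubes. Put
$$\rho=s^{K+K_2},\qquad\beta=\tfrac14\rho s^{K_2},\qquad Q'=\{x\in Q:\operatorname{dist}(x,\partial Q)>\rho\}.$$
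For $x\in Q'$ we have $\|D\Psi(x)^{-1}D\Psi-I\|\le Cs^K\le\frac12$ on $B(x,\rho)$. By the contraction principle, $\Psi(Q)\supset B(\Psi(x),2\beta)$.

Fix $k$ with $k\varepsilon/(4n)>K+2K_2$. Let $\Pi$ be the Taylor polynomial of $\Psi$ of degree $k$ at the centre of $Q$. By (E1), $|\Psi-\Pi|<\beta$ on $Q$ for small $s$. So the open $\beta$-neighbourhood $S$ of $\Pi(Q')$ satisfies
$$\Psi(Q')\subset S\subset\Psi(Q),\qquad|\Psi(Q)\setminus S|\le C\rho\le Cs^{K+1}.$$

Cut $S$ by a grid of mesh $s$, and rescale each grid cube to the unit cube. All the resulting sets belong to one semialgebraic family, which depends only on $n$ and $k$. Its parameters are the coefficients of $\Pi$, the cube $Q'$, the number $\beta$, and the grid cube. Apply Lemma 5.1 with $N=\lceil(K+2)\log_2(1/s)\rceil$ and scale back.

The sets obtained satisfy (P1) and cover $\Psi(Q)$ up to volume $O(s^{K+1})$. A ball of radius $s$ meets $O(N^{n-1})$ of them. Taking the union over the $O(s^{-\varepsilon/2})$ cubes $Q$ gives (P2) and (P3). ∎

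## 6. Proof of Theorem A(2)

Let $(u_j)$ be a real orthonormal eigenbasis of $\Delta_\Omega$, with eigenvalues $\mu_j$. For large $\lambda$ put
$$h=\lambda^{-1/2},\qquad\mathcal E=\sum_{\mu_j<\lambda}u_j^2,\qquad\mathcal G=\sum_{\mu_j<\lambda}|\nabla u_j|^2 .$$
Then $N_\Omega(\lambda)=\int_\Omega\mathcal E<\infty$.

### The boundary layer

Let $\omega:M\to(0,1]$ be Lipschitz with $|\nabla\omega|\le\omega/h$. Test the eigenvalue equation against $\omega u_j\in W^{1,2}(\Omega)$. For $\mu_j<\lambda$ this gives
$$\int_\Omega\omega|\nabla u_j|^2\le h^{-2}\int_\Omega\omega u_j^2+h^{-1}\int_\Omega\omega|u_j||\nabla u_j|.$$
Hence
$$\int_\Omega\omega\mathcal G\le3h^{-2}\int_\Omega\omega\mathcal E.\tag{6.1}$$

Fix $0<\varepsilon<1$. Apply Proposition 5.2 with $s=h^{1+\varepsilon}$ and $K=3/(1-2/r)$. For $P\in\mathcal P$, property (P1) gives
$$\int_Pu_j^2\le\frac1{|P|}\Big(\int_Pu_j\Big)^2+Cs^2\int_P|\nabla u_j|^2 .$$
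By Bessel's inequality, the first terms on the right sum over $j$ to at most 1. So
$$\int_P\mathcal E\le1+Cs^2\int_P\mathcal G.$$

The weight $\omega$ varies by a bounded factor on sets of diameter $Cs$. Choose a point $x_P$ in each $P$. By (P2), the sets $P$ overlap at most $Cs^{-\varepsilon}$ times, and so do the balls $B(x_P,s)$. In particular,
$$\sum_P\omega(x_P)\le Cs^{-n-\varepsilon}\int_M\omega.$$
By (4.1) and (P3), the integral of each $u_j^2$ over the uncovered set is at most $Cs^3h^{-2}\le Ch$. Altogether,
$$\int_\Omega\omega\mathcal E\le Cs^{-n-\varepsilon}\int_M\omega+Cs^{2-\varepsilon}\int_\Omega\omega\mathcal G+ChN_\Omega(\lambda).$$
Since $s^{2-\varepsilon}h^{-2}=h^{\varepsilon-\varepsilon^2}\to0$, inequality (6.1) lets us absorb the middle term into the left side.

First take $\omega=1$. This gives $N_\Omega(\lambda)\le Cs^{-n-\varepsilon}$. Then take $\omega=e^{-d/h}$, for which $\int_M\omega\le Ch$ by (4.2). We obtain
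$$\int_{\Omega\cap\{d<h\}}\mathcal E\le Chs^{-n-\varepsilon}\le Ch^{1-n-(n+2)\varepsilon}.\tag{6.2}$$

### The interior

We use the classical wave equation argument (compare [S]). Fix $x\in\Omega$ with $d=d(x)\ge h$. Define an even measure on $\mathbb R$ by
$$\sigma=\tfrac12\sum_ju_j(x)^2\big(\delta_{\sqrt{\mu_j}}+\delta_{-\sqrt{\mu_j}}\big).$$
It has polynomial growth, by the bound on $N_\Omega$ and interior elliptic estimates. Let $\sigma_0$ be the corresponding measure for $M$. Hörmander's local Weyl law [H] states that, uniformly in $x$,
$$\sigma_0((-\tau,\tau))=c_n\tau^n+O\big((1+\tau)^{n-1}\big).\tag{6.3}$$

Choose an even Schwartz function $\chi\ge0$ with $\int\chi=1$, $\chi>0$ on $[-1,1]$, and $\operatorname{supp}\hat\chi\subset[-\frac12,\frac12]$. Put $\chi_d(\tau)=d\,\chi(d\tau)$.

A wave on $M$ with smooth data supported in $B(x,d/4)$ has compact support in $\Omega$ for $|t|\le d/2$. During that time it also solves the wave equation of $\Delta_\Omega$. So the kernels of $\cos(t\sqrt{\Delta})$ and $\cos(t\sqrt{\Delta_\Omega})$ agree near $(x,x)$ for $|t|\le d/2$. By Fourier inversion,
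$$\chi_d*\sigma=\chi_d*\sigma_0 .$$

By (6.3), the $\sigma_0$-mass of $[\tau-1/d,\tau+1/d]$ is at most $Cd^{-1}(|\tau|+1/d)^{n-1}$. It follows that $\chi_d*\sigma_0(\tau)\le C(|\tau|+1/d)^{n-1}$. By positivity, $\sigma$ obeys the same mass bound.

Let $I=(-1/h,1/h)$. The function $1_I*\chi_d$ has the same integral against $\sigma$ and $\sigma_0$, and
$$|1_I-1_I*\chi_d|(\tau)\le C\big(1+d\,\big||\tau|-1/h\big|\big)^{-n-1}.$$
The mass bounds now give $|\sigma(I)-\sigma_0(I)|\le Ch^{1-n}/d$. Therefore
$$|\mathcal E(x)-c_nh^{-n}|\le Ch^{1-n}/d(x).$$

By (4.2), $\int_{\{d\ge h\}}d^{-1}\le C\log(1/h)$ and $|\{d<h\}|\le Ch$. Integrating the last estimate and adding (6.2) gives
$$N_\Omega(\lambda)=c_n|\Omega|h^{-n}+O\big(h^{1-n-(n+2)\varepsilon}\big).$$
Since $\varepsilon$ is arbitrary, Theorem A follows. ∎

## 7. Changing the flow while keeping the eigenfunction

**Lemma 7.1.** *Let $\Delta_gf=\lambda f$. Let $Y$ be a smooth divergence-free field that vanishes near the critical points, with $df(X+Y)<0$ at all regular points. Then there is a metric $g_Y$ with the same volume density as $g$ such that*
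$$-\nabla^{g_Y}f=X+Y,\qquad\Delta_{g_Y}f=\lambda f.$$
*At each point $g_Y$ is a smooth function of $Y$, and it equals $g$ where $Y=0$.*

*Proof.* At regular points put $\beta=df(X+Y)/df(X)>0$. Declare $X+Y$ to be orthogonal to $\ker df$, with squared length $-df(X+Y)$. On $\ker df$ put $g_Y=\beta^{1/(n-1)}g$. Then $g_Y(X+Y,\cdot)=-df$.

Consider the frame formed by $X+Y$ and a $g$-orthonormal basis of $\ker df$. It has volume $\beta|X|_g$ in both metrics, so the densities agree. Finally, $\Delta_{g_Y}f=\operatorname{div}(X+Y)=\lambda f$. ∎

### 7.1. Proof of Theorem B

We create "rooms and passages" (compare [HSS]) between a stable and an unstable manifold.

**The initial flow.** On the flat torus take $f=\sum\cos x_i$, so that $\Delta f=f$ and $X=\sum\sin x_i\,\partial_i$. The maximum is $q=0$ and the minimum is $p=(\pi,\dots,\pi)$.

Since $n\ge3$, the point $(\pi,0,\frac\pi2,\dots,\frac\pi2)$ is regular. Centre coordinates $(t,y)\in\mathbb R\times\mathbb R^{n-1}$ there, with $t=-f$, with $y$ constant along orbits, and with
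$$\{x_1=\pi\}=\{y_1=0\},\qquad\{x_2=0\}=\{y_2=0\}.$$
We work in a small box $|t|<3\epsilon$, $|y|<\epsilon$. A point of the box lies in $W^u(q)$ exactly when $y_1\ne0$. It lies in $W^s(p)$ exactly when $y_2\ne0$.

Orbits through the box approach the circle $K_-=\{x_i=0\text{ for }i\ne1\}$ uniformly in backward time. They approach the circle $K_+=\{x_i=\pi\text{ for }i\ne2\}$ uniformly in forward time. On both circles $|f|\ge1$.

**The perturbation.** Write $y'=(y_1,y_3,\dots,y_{n-1})$. Let $H(y')$ be smooth, with $H(0)=0$ and $\|H\|_{C^3}\le1$. Fix a smooth function $\vartheta(t)$ equal to 0 for $t\le-\epsilon$ and to $\pi/2$ for $t\ge\epsilon$. Introduce coordinates $(t,v)$ by
$$v_1=y_1\cos\vartheta+(y_2-H)\sin\vartheta,\qquad v_2=-y_1\sin\vartheta+(y_2-H)\cos\vartheta,$$
and $v_i=y_i$ for $i\ge3$. Write the volume density as $\mu\,dt\,dv$. Fix a cutoff $\chi(v)$ supported in $|v|<\epsilon/4$ and equal to 1 near 0. Put
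$$\psi=-\chi(v)\int_0^{v_2}(\mu\,Xv_1)(t,0,\sigma,v_3,\dots)\,d\sigma,\qquad Y=\mu^{-1}\big(\partial_{v_2}\psi\,\partial_{v_1}-\partial_{v_1}\psi\,\partial_{v_2}\big).$$

The field $Y$ is divergence-free, tangent to the level sets of $f$, and supported in the part $|t|\le\epsilon$ of the box. So Lemma 7.1 applies, and $f$ is a Morse eigenfunction of $g_Y$. Uniformly in $H$, the field $Y$ is bounded in $C^1$ and $g_Y\asymp g$.

Moreover, $Y$ vanishes on the axis $v=0$, and $X+Y$ is tangent to $\{v_1=0\}$ near the axis. Near the axis, the new flow therefore carries $\{y_1=0\}$ at $t=-\epsilon$ onto $\{y_2=H(y')\}$ at $t=\epsilon$. Consequently there is $\rho>0$, independent of $H$, with the following property. On $\Sigma=\{t=\epsilon,\ |y|<2\rho\}$, the new set $W^u(q)\cap W^s(p)$ is the complement of the two graphs $y_2=0$ and $y_2=H(y')$.

We shall take $H>0$ on $V=\{|y'|<\rho,\ y_1>0\}$. Then
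$$R=\{t=\epsilon,\ y'\in V,\ 0<y_2<H(y')\}\subset\Sigma$$
is connected, so it lies in one Neumann domain $\Omega$ of $(g_Y,f)$.

**The rooms.** Choose functions $\eta_k\in C_c^\infty(V;[0,1])$ whose supports are disjoint and converge to 0, with $\eta_k=1$ on an open ball $B_k$. Choose a smooth $H_0\ge0$ that is positive exactly on $\bigcup B_k$, with $\|H_0\|_{C^3}\le\frac12$. Let $a_k>0$ be the volume of
$$\{\epsilon<t<2\epsilon,\ y'\in B_k,\ 0<y_2<H_0(y')\}.$$

The circles $K_\pm$ have codimension at least two, so they have zero capacity. Hence there are smooth functions $\zeta_k:\mathbb T^n\to[0,1]$ that vanish near $K_\pm$, equal 1 on $\{|f|\le2\epsilon\}$, and satisfy $\int|\nabla\zeta_k|^2\le a_k/k$ in the flat metric.

**The passages.** Put $H=H_0+H_1$. Here $H_1\ge0$ is smooth and positive exactly on $V$, with $\|H_1\|_{C^3}\le\frac12$ and $H_1\le\delta_k$ on $\operatorname{supp}\eta_k$. Such a function exists for any prescribed numbers $\delta_k>0$: sum a locally finite partition of unity on $V$ with sufficiently small positive coefficients.

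Define $\tilde\eta_k$ on $\Omega$ to be constant along the new orbits, equal to $\eta_k(y')$ on $R$, and zero on orbits that miss $R$. In $\Omega\cap\{f=-\epsilon\}$, the set $R$ is open and $R\cap\{y'\in\operatorname{supp}\eta_k\}$ is closed. Thus $\tilde\eta_k$ is smooth on $\Omega$.

Where $\nabla\eta_k\ne0$ we have $H_0=0$, so this part of $R$ has area at most $C\delta_k$. An orbit starting on $\Sigma$ can lie in $\operatorname{supp}\zeta_k$ only during a bounded time interval, which depends on $k$ but not on $H_1$. On that interval the differential of the flow is bounded independently of $H_1$. Therefore
$$\int_\Omega\zeta_k^2|\nabla\tilde\eta_k|^2\le C_k\delta_k,$$
with $C_k$ independent of $H_1$. Choose $\delta_k=a_k/(kC_k)$.

The functions $u_k=\zeta_k\tilde\eta_k\in W^{1,2}(\Omega)$ have disjoint supports in $\Omega$. In the metric $g_Y$ they satisfy
$$\int_\Omega u_k^2\ge a_k,\qquad\int_\Omega|\nabla u_k|^2\le Ca_k/k .$$
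By the min–max principle, $N_\Omega(\lambda)=\infty$ for every $\lambda>0$. Hence $0\in\sigma_{\rm ess}(\Delta_\Omega)$. ∎

### 7.2. Proof of Proposition D

For $j\ge1$, let $\mathcal O_j$ be the set of metrics whose $j$th positive eigenvalue is simple and has a Morse–Smale eigenfunction. This set is open, because simple eigenfunctions depend continuously on the metric and Morse–Smale vector fields form a $C^1$-open set [P]. It remains to prove that $\mathcal O_j$ is dense.

By Uhlenbeck's theorem [U], we may start from a metric for which this eigenvalue $\lambda$ is simple and its eigenfunction $f$ is Morse. By Lemma 7.1, it suffices to make $X+Y$ Morse–Smale with $Y$ arbitrarily small.

Fix disjoint closed balls around the critical points. Inside them, fix compact discs $D_c^u\subset W^u(c)$ and $D_c^s\subset W^s(c)$ that are local unstable and stable manifolds. Let $\mathcal V$ be the Fréchet space of smooth divergence-free fields vanishing on the balls. Let $\mathcal U\subset\mathcal V$ be the open set of fields to which Lemma 7.1 applies.

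For $c\ne c'$ and $m\in\mathbb N$, consider the condition that the time-$m$ map of $X+Y$, restricted to $D_c^u$, is transverse to $D_{c'}^s$. Each condition is open, and together they imply the Morse–Smale property. By Baire's theorem it suffices to show that each is dense in $\mathcal U$. Replacing $g$ by $g_Y$, we need only approximate $Y=0$.

Let $w\in D_c^u$ with $\varphi_mw\in D_{c'}^s$. Let $\xi\ne0$ be a covector at $\varphi_mw$ that annihilates $TD_{c'}^s$, and hence $X$. Applied to the first variation of $\varphi_mw$ in the direction $Y$, it gives the Melnikov integral
$$\int_0^m(\varphi_{m-t}^*\xi)\big(Y(\varphi_tw)\big)\,dt.$$

Choose a point of this orbit segment outside the balls at which $f\ne0$. Near it take coordinates $(t,y)$ in which $X=\partial_t$, the orbit is $y=0$, and the transported covector is $dy_1$. The volume density $\mu\,dt\,dy$ satisfies $\partial_t\mu=\lambda f\mu$. For a bump function $\psi\ge0$ at this point, take
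$$Y=\mu^{-1}\big(\partial_t\psi\,\partial_{y_1}-\partial_{y_1}\psi\,\partial_t\big)\in\mathcal V .$$
The integral then equals $\int\mu^{-1}\partial_t\psi\,dt=\lambda\int\mu^{-1}f\psi\,dt\ne0$.

So the variations span the normal space of $D_{c'}^s$ at $\varphi_mw$. By compactness, one finite-dimensional subspace of $\mathcal V$ suffices for all such $w$. The parametric transversality theorem, applied to slightly larger open discs, gives arbitrarily small $Y$ satisfying the condition. ∎
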